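\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\sn}{\boldsymbol{\sigma}\cdot\nabla}
\newcommand{\so}{\boldsymbol{\sigma}\cdot\omega}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hardy--Dirac inequalities without radial symmetry:\\
optimal exponents and a non-oscillation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the radial potentials above the critical Coulomb potential for which the Hardy inequality for the Dirac operator holds near the origin: a second order differential equation has to be non-oscillatory. For potentials with no symmetry, the same condition is necessary for the spherical mean and, under a size restriction, sufficient for the $L^{7/3}$ mean on spheres. Both exponents are optimal. We also show that the sharp Dirac--Coulomb inequality persists, for every charge $\nu\in(0,1]$, when the pointwise bound on the potential is replaced by a bound on a spherical $L^p$ mean.
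\end{abstract}

\section{Introduction and main results}\label{S1}

Hardy's inequality $-\Delta\geq\frac14|x|^{-2}$ in $\R^3$ tells how singular an attractive potential can be before a nonrelativistic particle falls to the centre. For the Dirac operator, which is not bounded from below, this role is played by an inequality on two-spinors. Given a measurable function $W:\R^3\to[0,+\infty)$ and $\lambda\in[0,1)$, let
\[
\E_\lambda(\varphi):=\int_{\R^3}\left(\frac{|\sn\varphi|^2}{1+\lambda+V}+(1-\lambda-V)\,|\varphi|^2\right)dx\,,\qquad V(x):=\frac{W(x)}{|x|}\,,
\]
where $\bs=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. This quantity is nonincreasing in $W$. Dolbeault, Esteban and S\'er\'e \cite{DES} proved that
\begin{equation}\label{HD}
\E_{\sqrt{1-\nu^2}}(\varphi)\geq0\qquad\forall\,\varphi\in H^1(\R^3,\C^2)
\end{equation}
if $W\leq\nu$ with $\nu\in(0,1]$. Dolbeault, Esteban, Loss and Vega \cite{DELV} found a direct proof. They also asked for which functions $W$, possibly larger than the critical value $1$, there are $R>0$ and $C(R)\in\R$ such that
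\begin{equation}\label{HS}
\E_0(\varphi)\geq C(R)\int_{S_R}|\varphi|^2\,d\mu_R\qquad\forall\,\varphi\in H^1(\R^3,\C^2)\,,
\end{equation}
$\mu_R$ being the surface measure of the sphere $S_R=\{|x|=R\}$. Fix $a>1$ and define, for $0<r\leq1$,
\[
X_1(r):=\frac1{a-\log r}\,,\quad X_{k+1}:=X_1\circ X_k\,,\quad\pi_k:=X_1\cdots X_k\,,\quad W_\infty:=1+\frac18\sum_{k\geq1}\pi_k^2\,.
\]
At the origin, their main theorem reads as follows.

\begin{theorem}[\cite{DELV}]\label{Told}
Let $W$ be radial, continuous and nondecreasing near $0$, with $W(0)>0$. If \eqref{HS} holds, then for all $k\geq1$,
\begin{equation}\label{logs}
\liminf_{r\to0^+}\Big(W(r)-1-\frac18\sum_{j=1}^k\pi_j^2(r)\Big)\,\pi_{k+1}^{-2}(r)\leq\frac18\,.
\end{equation}
Some continuous radial $W\geq1$ satisfies \eqref{HS} and gives equality in \eqref{logs} for all $k$.
\end{theorem}

Sufficient conditions of integral type for radial potentials were later obtained in \cite{DDEV,Ar}, and matrix potentials with a pointwise Coulomb bound are treated in \cite{CPV}. For nonradial potentials, Esteban, Lewin and S\'er\'e \cite{ELS} conjectured the eigenvalue bound corresponding to \eqref{HD} when $V=\mu*|x|^{-1}$ and $\mu\geq0$ has mass $\nu$. This was recently proved by Ammari and Qiu \cite{AQ}. For the Laplacian, iterated logarithms appear in \cite{FT}, radial improvements are characterized by a differential equation in \cite{GM}, and homogeneous weights are controlled by their $L^p$ norm on the sphere in \cite{HL}.

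Our purpose is to replace the asymptotic conditions \eqref{logs} by a necessary and sufficient one, and to remove symmetry, continuity and monotonicity from Theorem~\ref{Told}. Let $d\omega$ be the uniform probability measure on $S^2$, and
\[
M_pW(r):=\|W(r\,\cdot)\|_{L^p(S^2,d\omega)}\,.
\]
All conditions on functions are meant almost everywhere. We say that $W$ is {\sl admissible at $0$} if $\E_0\geq0$ on $C_0^\infty(B_R,\C^2)$ for some $R>0$, and {\sl admissible at infinity} if $\E_0\geq0$ on $C_0^\infty(\R^3\setminus\overline B_R,\C^2)$ for some $R>0$. Both properties follow from \eqref{HS}. We begin with Inequality \eqref{HD}.

\begin{theorem}\label{TA}
Let $\nu\in(0,1]$, $\lambda=\sqrt{1-\nu^2}$ and
\[
p(\nu):=\frac{7+2\tau}3\in\Big[\frac73,3\Big)\,,\qquad\tau:=\frac{4\lambda}{\lambda+\sqrt{12-3\lambda^2}}\,.
\]
If $M_{p(\nu)}W\leq\nu$ on $(0,+\infty)$, then \eqref{HD} holds.

The exponent $p(1)=7/3$ is optimal: for every $p<7/3$, there is a function $W$ with $M_pW\equiv1$ which is not admissible at $0$. The limit $p(0^+)=3$ is also optimal: for every $p<3$ and all small $\nu$, \eqref{HD} fails for some $W$ with $M_pW\leq\nu$.
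\end{theorem}

Thus $3$ is the smallest exponent which works for all charges. We do not claim that $p(\nu)$ is optimal for a given $\nu<1$. In Theorem~\ref{TA}, $W$ may be unbounded, and may exceed $\nu$ by a fixed amount on a whole cone. The latter is impossible for the potentials of \cite{AQ}, which in turn may have several centres, so neither result contains the other.

Let $\N$ be the set of measurable functions $P:\R^+\to[0,+\infty)$ such that, for some $T>0$,
\begin{equation}\label{N}
\int|h'|^2\,dt\geq2\int P\,|h|^2\,dt\qquad\forall\,h\in C_0^\infty(T,+\infty)\,.
\end{equation}
This means that $h''+2Ph=0$ is non-oscillatory at $+\infty$. Our main result is the following.

\begin{theorem}\label{TB}
Let $P,Q:\R^+\to[0,+\infty)$ be measurable.

{\rm(i)} If $W$ is admissible at $0$ and $M_1W(r)\geq1+P(|\log r|)$ for small $r$, then $P\in\N$. If $W$ is admissible at infinity, and if $W(x)\geq|x|$ and $M_1W(r)\geq r\,(1+Q(r))$ for large $r=|x|$, then $Q\in\N$.

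{\rm(ii)} Conversely, let $P,Q\in\N$. For every small $R>0$ there are $C(R)\leq0$ and $R'>R$ such that \eqref{HS} holds for all $W$ which satisfy, on $(0,R)$, one of the conditions
\begin{itemize}
\item[\rm(a1)] $M_\infty W(r)\leq1+P(|\log r|)$,
\item[\rm(a2)] $M_{7/3}W(r)\leq1+P(|\log r|)$, where $P(t)=O(1/t)$ as $t\to+\infty$,
\end{itemize}
and, on $(R,+\infty)$, one of the conditions
\begin{itemize}
\item[\rm(b1)] $M_{7/3}W(r)\leq1$,
\item[\rm(b2)] $M_\infty W(r)\leq1$ for $r<R'$ and $M_\infty W(r)\leq r\,(1+Q(r))$ for $r>R'$.
\end{itemize}
\end{theorem}

By Theorem~\ref{TA}, the exponent $7/3$ in (a2) cannot be lowered, even if $P=0$. The exponent $1$ in the first assertion of (i) cannot be raised, and the size restriction in (a2) cannot simply be dropped (see Appendix~B). Together, (i) and (ii) give an exact criterion.

\begin{corollary}\label{Ciff}
Assume that, near the origin, $W\geq1$ and either $W$ is radial or $W(x)-1=O(1/|\log|x||)$. Then $W$ is admissible at $0$ if and only if
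\[
h''+2\,\big(M_1W(e^{-t})-1\big)\,h=0
\]
is non-oscillatory at $+\infty$, in the sense of \eqref{N}. A radial function $W(r)=r\,(1+Q(r))$ with $Q\geq0$ is admissible at infinity if and only if $Q\in\N$.
\end{corollary}

Theorem~\ref{Told} now takes the following form.

\begin{corollary}\label{Clog}
Let $W:\R^3\to[0,+\infty)$ be any measurable function satisfying \eqref{HS}. Then $M_1W$ satisfies \eqref{logs} for all $k\geq0$, and $\liminf_{r\to+\infty}M_1W(r)/r\leq1$. If moreover $W\geq1$ and $W\not\equiv1$, then $C(R)<0$. Conversely, for small $R$, \eqref{HS} holds for every $W$ such that $M_{7/3}W\leq W_\infty$ on $(0,R)$ and {\rm(b1)} or {\rm(b2)} is satisfied.
\end{corollary}

In \cite{DELV} the bound at infinity is stated with a $\limsup$. Only the $\liminf$ can be bounded, as Theorem~\ref{TB}\,(ii) shows: $\N$ contains every $Q\geq0$ with $\int^{+\infty}r\,Q\,dr<+\infty$, and such a $Q$ can be continuous and unbounded.

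Theorem~\ref{TA} is proved in Section~\ref{S2}. We complete a square as in \cite{DELV}, and control the angular dependence of $W$ by a sharp inequality for spinors on $S^2$. Section~\ref{S3} contains the proofs of Theorem~\ref{TB} and of its corollaries. The facts that we need about $\N$ and two counterexamples are collected in the appendices.

\section{Proof of Theorem \ref{TA}}\label{S2}

We write $x=r\omega$ and $\ee=\binom10$. The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\|\cdot\|_q$ refer to $L^2(S^2,d\omega)$ and $L^q(S^2,d\omega)$. Let $\Lambda$ be the operator which multiplies spherical harmonics of degree $\ell$ by $\ell$, that is, the Dirichlet-to-Neumann map of the unit ball. Let $K:=1+\bs\cdot\boldsymbol L$, with $\boldsymbol L=-i\,x\wedge\nabla$.

We recall some standard facts \cite{Th}. The eigenvalues of $K$ are the nonzero integers $\kappa$. On its positive spectral space $\Hh_+$ one has $K=1+\Lambda$, and on its negative spectral space $\Hh_-$ one has $K=-\Lambda$. The unitary matrix $\so$ anticommutes with $K$, and
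\begin{equation}\label{polar}
\sn=(\so)\Big(\partial_r-\frac{K-1}r\Big)\,.
\end{equation}
We denote by $\xi_\kappa$ and $\xi_\pm$ the spectral components of a spinor $\xi$, and set $\D(\xi):=\langle\xi,(|K|-1)\,\xi\rangle$.

It is enough to prove \eqref{HD} and \eqref{HS} for finite sums of eigenfunctions of $K$ with coefficients in $C_0^\infty(0,+\infty)$. Indeed, these sums are dense in $H^1$, Fatou's lemma applies to $\int V|\varphi|^2$, and all other terms are continuous in $H^1$. Accordingly, the spinors $\xi$ in the lemmas and propositions below are finite sums of eigenfunctions of $K$.

\subsection{An inequality on the sphere}

We use Beckner's form \cite{Be} of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li}. If $2<q<+\infty$ and $f=\sum f_\ell$ is the expansion of a scalar function in spherical harmonics, then
\begin{equation}\label{Beck}
\|f\|_q^2\leq\sum_{\ell\geq0}\gamma_\ell\,\|f_\ell\|^2\,,\qquad\gamma_\ell=\prod_{j=0}^{\ell-1}\frac{j+2-2/q}{j+2/q}\,.
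\end{equation}
Here $\gamma_0=1$, $\gamma_1=q-1$ and
\begin{equation}\label{incr}
\frac{\gamma_{\ell+2}-\gamma_{\ell+1}}{\gamma_{\ell+1}-\gamma_\ell}=\frac{\ell+2-2/q}{\ell+1+2/q}\,.
\end{equation}
For $q\leq4$ the sequence $\gamma_\ell$ is therefore concave, which gives the trace inequality
\begin{equation}\label{trace}
\|f\|_q^2\leq\|f\|^2+(q-2)\,\langle f,\Lambda f\rangle\,.
\end{equation}
We combine it with the refined Kato inequality, which goes back to Stein and Weiss \cite{SW} (see also \cite{CGH}). Related reductions of spinorial estimates to sharp scalar ones can be found in \cite{HMZ,FL}.

\begin{lemma}\label{Lsph}
Let $\tau\in[0,1]$ and $q=2+\frac3{2+\tau}$. If $\xi\in\Hh_+$ or $\xi\in\Hh_-$, then
\begin{equation}\label{sph1}
\|\xi\|_q^2\leq\|\xi\|^2+\frac2{2+\tau}\,\D(\xi)\,.
\end{equation}
If $\tau>0$, then for every $\xi$,
\begin{equation}\label{sph2}
\|\xi\|_q^2\leq\langle\xi_+,K\xi_+\rangle+\sum_{k\geq1}\Big(k+\frac1\tau+\varepsilon_k\Big)\|\xi_{-k}\|^2\,,\qquad\varepsilon_k:=\frac{2(1-\tau)}{3\tau}\,(k-1)\,.
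\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi$ be the harmonic extension of $\xi$ to the unit ball $B$. By \eqref{polar}, $\sn\Xi=\sum_{k\geq1}(2k+1)\,r^{k-1}(\so)\,\xi_{-k}$. Hence
\[
\frac1{4\pi}\int_B|\nabla\Xi|^2=\langle\xi,\Lambda\xi\rangle\,,\qquad\frac1{4\pi}\int_B|\sn\Xi|^2=\sum_{k\geq1}(2k+1)\,\|\xi_{-k}\|^2\,.
\]
By \eqref{trace} and Dirichlet's principle,
\begin{equation}\label{Dir}
\|\xi\|_q^2\leq\|\xi\|^2+\frac{q-2}{4\pi}\int_B\big|\nabla|\Xi|\big|^2\,.
\end{equation}
Let $T_j:=\partial_j\Xi-\frac13\sigma_j\,\sn\Xi$. Then $\sum_j\sigma_jT_j=0$ and $|\nabla\Xi|^2=|T|^2+\frac13|\sn\Xi|^2$. The first relation gives $|T_1|^2\leq2(|T_2|^2+|T_3|^2)$, that is, $|T_1|^2\leq\frac23|T|^2$. This holds in any orthonormal frame, so
\begin{equation}\label{Kato}
\big|\nabla|\Xi|\big|\leq\sqrt{2/3}\;|T|+\tfrac13\,|\sn\Xi|\,.
\end{equation}
If $\xi\in\Hh_+$, then $\sn\Xi=0$ and \eqref{sph1} follows from \eqref{Dir}. If $\xi\in\Hh_-$, we apply this to $(\so)\,\xi\in\Hh_+$. In general, \eqref{Kato} and the Cauchy--Schwarz inequality yield
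\[
\frac3{2+\tau}\,\big|\nabla|\Xi|\big|^2\leq|T|^2+\frac1{3\tau}|\sn\Xi|^2=|\nabla\Xi|^2+\frac{1-\tau}{3\tau}\,|\sn\Xi|^2\,,
\]
and \eqref{Dir} becomes \eqref{sph2}.
\end{proof}

The exponent conjugate to $q/2$ is $p=(7+2\tau)/3$, so that
\begin{equation}\label{Hold}
\int_{S^2}W(r\omega)\,|\xi|^2\,d\omega\leq M_pW(r)\,\|\xi\|_q^2\,.
\end{equation}

\subsection{Completing the square}

Let $u:=r\varphi$. By \eqref{polar}, $r\,|\sn\varphi|=|Ku/r-u'|$. For any bounded spinor $v(r,\omega)$ with compact support in $r>0$, completing the square gives
\begin{equation}\label{square}
\frac{\E_\lambda(\varphi)}{4\pi}\geq\int_0^{+\infty}\!\Big(2\Re\Big\langle v,\frac{Ku}r-u'\Big\rangle+(1-\lambda)\|u\|^2-(1+\lambda)\|v\|^2-\int_{S^2}\!V\big(|u|^2+|v|^2\big)\,d\omega\Big)\,dr\,.
\end{equation}

\begin{proposition}\label{Pm}
Split $(0,+\infty)$ into finitely many intervals. Let $m_\pm\geq0$ be locally absolutely continuous on $(0,+\infty)$, except for jumps $[m_\pm]_\rho=m_\pm(\rho^+)-m_\pm(\rho^-)$ at the division points $\rho$. Assume that on each interval one of the following conditions holds.
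\begin{itemize}
\item[\rm(A)] $V\leq V_0(r)$ and $\pm m_\pm'+2m_\pm/r\geq V_0-1+(V_0+1)\,m_\pm^2$.
\item[\rm(B)] $m_+=1/m_-=\tan\theta$ with $\theta(r)\in(0,\frac\pi2)$, and for all $\xi\in\Hh_+$,
\[
\int_{S^2}W(r\omega)\,|\xi|^2\,d\omega\leq\big(r\theta'+\sin2\theta-r\,|\cos2\theta|\big)\,\|\xi\|^2+\sin2\theta\;\D(\xi)\,.
\]
\end{itemize}
Then $\E_0(\varphi)\geq\sum_\rho\min\big([m_+]_\rho,-[m_-]_\rho\big)\int_{S_\rho}|\varphi|^2\,d\mu_\rho$.
\end{proposition}

\begin{proof}
Take $\lambda=0$ and $v=m_+u_+-m_-u_-$ in \eqref{square}, and integrate by parts. The jumps produce $\sum_\rho\sum_\pm\pm[m_\pm]_\rho\|u_\pm(\rho)\|^2$, and the remaining integrand is
\[
\sum_\pm\Big((\pm m_\pm'+1-m_\pm^2)\,\|u_\pm\|^2+\frac{2m_\pm}r\,\langle u_\pm,|K|u_\pm\rangle\Big)-\int_{S^2}V\big(|u|^2+|v|^2\big)\,d\omega\,.
\]
Under (A) it is nonnegative because $|K|\geq1$. Under (B), let $F=u_+/\cos\theta$ and $G=u_-/\sin\theta$. Then
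\begin{equation}\label{rot}
u=F\cos\theta+G\sin\theta\,,\qquad v=F\sin\theta-G\cos\theta\,,
\end{equation}
so $|u|^2+|v|^2=|F|^2+|G|^2$ {\sl pointwise}. Thus $V$ does not couple $F$ and $G$, although it is not radial. The part of the integrand which contains $F$ is
\[
(\theta'+\cos2\theta)\,\|F\|^2+\frac{\sin2\theta}r\,\langle F,|K|F\rangle-\int_{S^2}V\,|F|^2\,d\omega\,.
\]
The part which contains $G$ is the same, with $-\cos2\theta$ instead of $\cos2\theta$. Both are nonnegative by (B), applied to $F$ and to $(\so)\,G$.
\end{proof}

\noindent\underline{\sl The case $\nu=1$ :} By \eqref{Hold} and \eqref{sph1} with $\tau=0$, (B) holds on $(0,+\infty)$ with $\theta=\pi/4$. This proves \eqref{HD}.

\medskip\noindent\underline{\sl The case $\nu<1$ :} The number $\tau\in(0,1)$ of Theorem~\ref{TA} solves $3\tau^2=\lambda^2\big(3+(1-\tau)^2\big)$. Consequently,
\begin{equation}\label{tau}
\tau\geq\lambda\qquad\mbox{and}\qquad\nu^2\,\delta_k=\lambda^2\,\varepsilon_k\,,\quad\mbox{where }\delta_k:=\frac{\tau\,(k-1)}{2+\tau}\,.
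\end{equation}
Let $\theta\in(0,\frac\pi4)$ be the constant such that $\sin2\theta=\nu$ and $\cos2\theta=\lambda$. Set $\alpha_k:=k+\frac1{2\lambda}+\varepsilon_k$ and
\[
F_+:=\frac{u_+}{\cos\theta}\,,\quad G_+:=0\,,\qquad F_{-k}:=\frac{u_{-k}}{\cos\theta+\frac{\alpha_k}r\sin\theta}\,,\quad G_{-k}:=\frac{\alpha_k}r\,F_{-k}\,.
\]
The first identity in \eqref{rot} holds, and we define $v$ by the second one. After an integration by parts, \eqref{square} and \eqref{Hold} bound $\E_\lambda(\varphi)/4\pi$ from below by
\[
\int_0^{+\infty}\!\Big(2\Re\Big\langle G,F'+\nu F-\frac\lambda rKF\Big\rangle-2\lambda\|G\|^2+\frac\nu r\big(\langle F,KF\rangle-\langle G,KG\rangle-\|F\|_q^2-\|G\|_q^2\big)\Big)\,dr\,.
\]
We apply \eqref{sph2} to $F$, and \eqref{sph1} to $G$ in the form $-\langle G,KG\rangle-\|G\|_q^2\geq\sum_k\delta_k\|G_{-k}\|^2$. The terms in $F_+$ cancel. After one more integration by parts, the coefficient of $\|F_{-k}\|^2$ is
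\[
\frac\nu r\Big(2\alpha_k-2k-\frac1\tau-\varepsilon_k\Big)+\frac{\alpha_k}{r^2}\,(1+2\lambda k-2\lambda\alpha_k)+\frac{\nu\,\delta_k\,\alpha_k^2}{r^3}\ \geq\ \frac{\varepsilon_k}{\nu r}\Big(\nu-\frac{\lambda\alpha_k}r\Big)^2\geq0\,,
\]
where we used \eqref{tau}. This proves \eqref{HD}.

\subsection{Optimality of the exponents}

\noindent\underline{\sl The exponent $7/3$ :} The spinor $\eta:=(\omega_3-\frac13\so)\,\ee$ satisfies $\sn(r\eta)=0$. Hence $K\eta=2\eta$, and one computes $\|\eta\|^2=\frac29$. The self-adjoint operator $K-\varepsilon\,(\omega_3-\frac13\so)$ commutes with $J_3=L_3+\frac12\sigma_3$. In the sector $J_3=\frac12$, the eigenvalue $1$ of $K$ is simple, with eigenfunction $\ee$. For small $\varepsilon>0$, second order perturbation theory provides an eigenvalue $\mu_\varepsilon=1-\frac29\varepsilon^2+O(\varepsilon^3)$ and a smooth eigenfunction $\zeta$:
\[
\big(K+\tfrac\varepsilon3\,\so\big)\,\zeta=W_0\,\zeta\,,\qquad W_0(\omega):=\mu_\varepsilon+\varepsilon\,\omega_3>0\,.
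\]
If $p<7/3$ and $\varepsilon$ is small, then
\[
\frac1c:=\|W_0\|_p=1+\Big(\frac{p-1}6-\frac29\Big)\varepsilon^2+O(\varepsilon^3)<1\,.
\]
The spinor $\xi:=(1+i\so)\,\zeta$ satisfies $(K-i\frac\varepsilon3)\,\xi=W_0\,(1-i\so)\,\zeta$. So $\varphi_0:=r^{-1+i\varepsilon/3}\,\xi$ obeys $|\sn\varphi_0|=W_0\,|\varphi_0|/r$ pointwise. Take $W=c\,W_0$ and $\varphi_n=\chi(\frac1n\log r)\,\varphi_0$, with a real, nonzero $\chi\in C_0^\infty(-2,-1)$. Then $M_pW\equiv1$, the supports of $\varphi_n$ shrink to $0$, and
\[
\E_0(\varphi_n)\leq4\pi n\,\Big(\frac1c-c\Big)\int_\R\chi^2\int_{S^2}W_0\,|\xi|^2\,d\omega+O(1)\longrightarrow-\infty\,.
\]

\noindent\underline{\sl The exponent $3$ :} We may assume that $1<p<3$, so that $q:=\frac{2p}{p-1}>3$. Let $f=e^{-r}(1+\varepsilon x_3)$ and $W_0=|f|^{q-2}/\|f(r\,\cdot)\|_q^{q-2}$. Then $M_pW_0\equiv1$ and
\[
\frac12\int\big(|\nabla f|^2+f^2\big)\,dx=\int\frac{e^{-2r}}r\Big(1+\frac23\varepsilon^2r^2\Big)dx\,,\qquad\int\frac{W_0}r\,f^2\,dx=\int\frac{e^{-2r}}r\,\|1+\varepsilon r\omega_3\|_q^2\,dx\,.
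\]
As $\varepsilon\to0$, we have $0\leq\varepsilon^{-2}\big(\|1+\varepsilon r\omega_3\|_q^2-1\big)\to\frac{q-1}3r^2$. By Fatou's lemma, we can fix $\varepsilon$ so that the second quantity is larger than the first. For $W(x)=\nu\,W_0(\nu x)$ and $\varphi(x)=f(\nu x)\,\ee$, we get
\[
\nu\,\E_\lambda(\varphi)\leq\frac1{1+\lambda}\int\big(|\nabla f|^2+f^2\big)\,dx-\int\frac{W_0}r\,f^2\,dx\,,
\]
which is negative for small $\nu$. The proof of Theorem~\ref{TA} is complete.\qed

\section{Proof of Theorem \ref{TB}}\label{S3}

Near the origin we use the variable $t=-\log r$.

\subsection{A remainder term on the sphere}

At $q=7/2$, Inequality \eqref{sph1} leaves no room for a mean larger than $1$. The next lemma shows that the coefficient of $\D$ can be lowered by $\varepsilon$ at a cost of order $\varepsilon^2$ only.

\begin{lemma}\label{Lrem}
If $0\leq\varepsilon\leq\frac1{11}$ and $\xi\in\Hh_+$, then
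\[
\|\xi\|_{7/2}^2\leq(1+40\,\varepsilon^2)\,\|\xi\|^2+(1-\varepsilon)\,\D(\xi)\,.
\]
\end{lemma}

\begin{proof}
Assume that $\|\xi\|=1$. Let $\Xi$ be the harmonic extension of $\xi$, and $\rho:=(|\Xi|^2+\delta^2)^{1/2}$ with $\delta>0$. By \eqref{Kato}, $\rho\,\Delta\rho=|\nabla\Xi|^2-|\nabla\rho|^2\geq\frac12|\nabla\rho|^2$. Hence $g:=\rho^{1/2}$ is subharmonic, as in \cite{SW}, and $\partial_rg\geq\Lambda g$ on $S^2$. It follows that
\[
\D(\xi)=\frac12\int_{S^2}\partial_r(g^4)\,d\omega\geq2\,\langle g^3,\Lambda g\rangle\,.
\]
Write $\tilde g$ for $g(\tilde\omega)$. Poisson's formula gives
\[
\langle g^3,\Lambda g\rangle=\iint\frac{(g^3-\tilde g^3)(g-\tilde g)}{|\omega-\tilde\omega|^3}\,d\omega\,d\tilde\omega=\iint\frac{3\,(g^2-\tilde g^2)^2+(g-\tilde g)^4}{4\,|\omega-\tilde\omega|^3}\,d\omega\,d\tilde\omega\,.
\]
We use $|\omega-\tilde\omega|\leq2$ and let $\delta\to0$. With $f=|\xi|$ and $g=f^{1/2}$, Fatou's lemma yields
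\[
\D(\xi)\geq\frac32\,\langle f,\Lambda f\rangle+\frac1{16}\iint(g-\tilde g)^4\,.
\]
Let $s:=\sum_{\ell\geq1}\|f_\ell\|^2=\frac12\iint(f-\tilde f)^2$. Since $\iint(g+\tilde g)^4\leq16$, the Cauchy--Schwarz inequality gives $4s^2\leq16\iint(g-\tilde g)^4$. Thus $\frac32\langle f,\Lambda f\rangle\leq\D(\xi)-s^2/64$.

For $q=7/2$, \eqref{incr} shows that $\gamma_{\ell+1}-\gamma_\ell\leq\frac32\cdot\frac{10}{11}$ if $\ell\geq1$. So $\gamma_\ell\leq1+\frac32(1-\varepsilon)\,\ell+\frac32\varepsilon$ for $\ell\geq1$, and \eqref{Beck} gives
\[
\|\xi\|_{7/2}^2\leq1+(1-\varepsilon)\Big(\D(\xi)-\frac{s^2}{64}\Big)+\frac32\,\varepsilon s\leq1+(1-\varepsilon)\,\D(\xi)+\frac{36\,\varepsilon^2}{1-\varepsilon}\,.\qedhere
\]
\end{proof}

\subsection{The sufficient condition}\label{Ssuff}

To prove (ii), we construct the functions $m_\pm$ of Proposition~\ref{Pm}. We assume that $R<1$.

\medskip\noindent 1) {\sl On $(0,R)$.} For $\beta\geq1$, let $\hat P:=(1+\beta/t)\,P+\beta\,t^{-4}$. By Lemma~\ref{LN} in Appendix~A, there is a function $w$ such that $w'+w^2+2\hat P=0$ and $0\leq w\leq1/t$ for large $t$. Choose $\theta(r)=\frac\pi4+\frac12w(t)$. Then $r\theta'=\hat P+\frac12w^2$ and $\sin2\theta=\cos w\geq1-\frac12w^2$. So the right-hand side in (B) is at least
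\begin{equation}\label{rhs}
(1+\hat P-r)\,\|\xi\|^2+\cos w\;\D(\xi)\,.
\end{equation}
Since $r\leq t^{-4}$ for small $r$, (B) follows from (a1).

Under (a2), define $\varepsilon$ by $(1+P)(1-\varepsilon)=\cos w$, so that $0\leq\varepsilon\leq P+\frac12t^{-2}$. For large $t$, \eqref{Hold} and Lemma~\ref{Lrem} give
\[
\int_{S^2}W\,|\xi|^2\,d\omega\leq(1+P)\,\|\xi\|_{7/2}^2\leq\big(1+P+160\,P^2+40\,t^{-4}\big)\|\xi\|^2+\cos w\;\D(\xi)\,.
\]
This is bounded by \eqref{rhs} if $\beta=41+160\limsup_{t\to+\infty}t\,P(t)$ and $R$ is small.

\medskip\noindent 2) {\sl On $(R,+\infty)$, under {\rm(b1)}.} As in Section~\ref{S2}, (B) holds with $\theta=\pi/4$.

\medskip\noindent 3) {\sl On $(R,+\infty)$, under {\rm(b2)}.} Let $y$ solve $y'=1+\frac1r-2y$ with $y(R)=1$. Since $y'(R)>0$ and $y\to\frac12$ at infinity, there is a first point $r_1>R$ where $y=1$. At this point $y'\leq0$, so $r_1\geq1$. For any $R'>r_1$, the functions
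\[
m_-=1\,,\qquad m_+=1-\frac1y\ \mbox{ on }(R,r_1)\,,\qquad m_+=0\ \mbox{ on }(r_1,R')
\]
satisfy (A) on $(R,R')$ with $V_0=1/r$.

Next, apply Lemma~\ref{LN} to $Q$ with $\beta=1$. If $R'$ is large, we obtain on $[R',+\infty)$ a solution of $w'+w^2+2\hat Q=0$ with $0\leq w\leq1/r$. There we set $m_+=\frac12(\frac1r-w)$ and $m_-=\frac12w$. Then $0\leq m_\pm\leq\frac1{2r}$ and
\[
\pm m_\pm'+\frac{2m_\pm}r-2m_\pm^2\geq\hat Q\geq(1+m_\pm^2)\,Q\,,
\]
which is (A) with $V_0=1+Q$. At $R'$, $m_+$ jumps upwards and $m_-$ downwards, so the corresponding surface term is nonnegative.

\medskip In all cases, \eqref{HS} holds for any $C(R)\leq\min\big(0,[m_+]_R,-[m_-]_R\big)$.\qed

\subsection{The necessary condition}

At infinity, we test with $\varphi=r^{-1}h(r)\,\ee$, where $h$ is real. If $V\geq1$ on the support of $\varphi$, then
\begin{equation}\label{infty}
0\leq\frac{\E_0(\varphi)}{4\pi}\leq\frac12\int|h'|^2\,dr-\int\Big(\frac{M_1W}r-1\Big)h^2\,dr\,,
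\end{equation}
which is the second assertion of (i).

At the origin radial test functions are not enough, because the gradient term then involves the harmonic mean of $1+V$. We use a test function adapted to $W$.

\medskip\noindent\underline{\sl Step 1 :} Reduction to the spherical mean.

\begin{lemma}\label{Lmean}
Let $W$ be admissible at $0$. There are $C_0>0$ and $T\geq\log C_0$ with the following property. Let $\bar W$ be bounded and measurable, with $1\leq\bar W(t)\leq M_1W(e^{-t})$ for $t>T_*$, where $T_*\geq T$. Let $m:\R\to[0,2]$ be Lipschitz with $0\leq-m'\leq2m$. Then for every real Lipschitz function $g$ with compact support in $(T_*,+\infty)$, and $f:=g-g'$,
\begin{equation}\label{oneD}
\int\Big(\big(1+(m+C_0\,e^{-t})^2\big)\,\frac{f^2}{\bar W}-2\,m\,f\,g\Big)\,dt\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\E_0\geq0$ on $C_0^\infty(B_R,\C^2)$. Then $V\in L^1_{\rm loc}(B_R)$. After multiplying $W$ by a radial factor not larger than $1$, we may suppose that $M_1W(e^{-t})=\bar W(t)$ for $t>T_*$. For $V_n:=\min(V,n)$, the inequality holds on $H_0^1(B_R,\C^2)$. Fix $\chi\in C_0^\infty(B_R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{R/2}$. The constant $C_0$ will depend only on $\chi$, and $T$ is chosen so that $e^{-T}\leq\min(R/2,1/C_0)$.

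We regard $m$, $f$, $g$ and $\bar W$ as functions of $r$, so that $0\leq r\,\partial_rm\leq2m$ and $f=\partial_r(rg)$. Define
\[
\phi:=\frac f{r\bar W}\,,\quad\varrho:=V_n\,\phi\,,\quad U:=(-\Delta)^{-1}\varrho\,,\quad Z:=(m+C_0r)\,\omega\,,\quad\psi:=\sn\,(-\Delta)^{-1}\big(\varrho\,(\bs\cdot Z)\,\ee\big)\,.
\]
The function $\varrho$ is bounded with compact support. Hence $\psi\in H^1(\R^3,\C^2)$ and $|\sn\psi|=|\varrho|\,|Z|$. The first component of $\psi$ satisfies $\Re\psi_1=\operatorname{div}(-\Delta)^{-1}(\varrho Z)$.

On the support of $\varrho$, $Z$ coincides with $\tilde Z:=(m+\min(C_0r,1))\,\omega$, and $|\tilde Z|+r|\nabla\tilde Z|$ is bounded by a numerical constant. By Hardy's inequality, multiplication by the components of $\tilde Z$ is bounded on $\dot H^1(\R^3)$, and thus on $\dot H^{-1}(\R^3)$. Therefore $\int|\psi|^2\leq C_1\int|\nabla U|^2$ with a numerical constant $C_1$. We set $C_0:=C_1(1+\sup|\nabla\chi|^2)$.

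Now we test the inequality for $V_n$ with $\chi\psi$. The supports of $\varrho$ and $\nabla\chi$ are disjoint, and $V_n|\chi\psi|^2\geq2\varrho\,\Re\psi_1-V_n\phi^2$. We obtain
\begin{equation}\label{test}
2\int\varrho\,\Re\psi_1\,dx\leq\int V\phi^2\,(1+|Z|^2)\,dx+C_0\int|\nabla U|^2\,dx\,.
\end{equation}
The left-hand side equals $2\int\Delta U\,(Z\cdot\nabla U)\,dx$. By the Rellich--Pohozaev identity, this is
\[
\int\Big(\Big(\frac{2m}r-\partial_rm\Big)|\partial_rU|^2+\partial_rm\,\big(|\nabla U|^2-|\partial_rU|^2\big)+C_0\,|\nabla U|^2\Big)\,dx\,.
\]
There is no boundary term, since $\nabla U$ is bounded and is $O(r^{-2})$ at infinity. The terms $C_0\int|\nabla U|^2$ cancel in \eqref{test}, and the two remaining coefficients are nonnegative. Let $\bar U$ and $\bar\varrho$ be the spherical means of $U$ and $\varrho$. Jensen's inequality and the same identity for $\bar U$ give
\[
-2\int\bar\varrho\,m\,\partial_r\bar U\,dx=\int\Big(\frac{2m}r-\partial_rm\Big)|\partial_r\bar U|^2\,dx\leq\int V\phi^2\,(1+|Z|^2)\,dx\,.
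\]
As $n\to+\infty$, $\bar\varrho\to f/r^2$ and $-\partial_r\bar U\to g/r$ boundedly. In the limit we find \eqref{oneD}.
\end{proof}

\noindent\underline{\sl Step 2 :} Choice of $\bar W$, $g$ and $m$.

Suppose that $P\notin\N$, and let $\beta\geq10$. By Lemma~\ref{LN}, $P_\beta:=P/(1+\beta/t)\notin\N$. Fix $T_*\geq T$ such that $M_1W(e^{-t})\geq1+P(t)$ for $t>T_*$, and let $T_0>\max(\beta,2T_*)$. For $T_1$ and $n$ large, the first Dirichlet eigenvalue $\mu$ of
\[
-h''=2\mu\,\min(P_\beta,n)\,\mathbf 1_{[T_0,T_1]}\,h\qquad\mbox{on }I:=(T_0/2,\,2T_1)
\]
is less than $1$. So there is a bounded function $P_0$, supported in $[T_0,T_1]$, with $0\leq P_0\leq P_\beta$, and there is a solution $h>0$ of $h''+2P_0h=0$ on $I$ which vanishes on $\partial I$. Let
\[
P_1:=(1+\beta/t)\,P_0\leq\min(P,2P_0)\,,\qquad w:=h'/h\,,\quad\mbox{so that}\quad-w'=2P_0+w^2\,.
\]
Since $h$ is concave, $|w|\leq3/t\leq\frac12$ on $[T_0-1,T_1+1]$. In particular $\int P_1\leq w(T_0)-w(T_1)\leq1$.

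Let $\hat w$ be the truncation of $w$ at the levels $\pm\frac12$, extended to $\R$ as a nonincreasing function with values in $[-\frac12,\frac12]$. We choose
\[
\bar W=1+P_1\,,\qquad g=h\,\exp\Big(\int_t^{+\infty}P_1\Big)\,\mathbf 1_I\,,\qquad m=\frac1{1-\tilde w}\,,\quad\mbox{where }\tilde w(t):=\int_t^{t+1}\hat w\,.
\]
Since $0\leq-\tilde w'\leq1$ and $m\leq2$, we have $0\leq-m'\leq2m$, and Lemma~\ref{Lmean} applies. On $I$, we have $h\leq g\leq e\,h$ and $f=(1+P_1-w)\,g$. Thus $f^2/\bar W\leq\big((1-w)^2+P_1\big)g^2$ and
\[
(1+m^2)\,\frac{f^2}{\bar W}-2mfg\leq\Big(w^2-2w+m^2(w-\tilde w)^2+m^2P_1\tilde w^2\Big)\,g^2\,.
\]
Integrating $(g^2)'$ and $(wg^2)'$ over $I$, we find $\int wg^2=\int P_1g^2$ and $\int w^2g^2=2\int(P_0+P_1w)\,g^2$. With $A:=2\int P_0\,h^2\,t^{-1}dt>0$, Inequality \eqref{oneD} therefore implies that
\begin{equation}\label{errors}
\beta A\leq C\int_I\Big(P_0\,\big(|w|+\tilde w^2+e^{-t}\big)\,h^2+e^{-t}\big(h^2+|h'|^2\big)+(w-\tilde w)^2h^2\Big)\,dt\,.
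\end{equation}
Here and below, $C$ denotes constants which depend only on $C_0$.

\medskip\noindent\underline{\sl Step 3 :} Each of the three terms on the right of \eqref{errors} contributes at most $CA$.

For the first one, this follows from $|w|,|\tilde w|\leq3/t$ on $[T_0,T_1]$. Next, with $y:=h/t$,
\[
A=-\int_Ih''y\,dt=\int_It\,|y'|^2\,dt\,.
\]
Hence $y^2\leq A\log t$, and
\begin{equation}\label{small}
\int_I\Big(t^{-4}h^2+e^{-t}\big(h^2+|h'|^2\big)\Big)\,dt\leq CA\,.
\end{equation}
This takes care of the second term.

For the third term, consider first $t\in[T_0-1,T_1]$. Then
\[
0\leq w(t)-\tilde w(t)\leq w(t)-w(t+1)=\int_t^{t+1}(2P_0+w^2)\leq\frac6t\,,
\]
so $(w-\tilde w)^2\leq C\,t^{-1}\int_t^{t+1}P_0+C\,t^{-4}$. The values of $h$ on $[t,t+1]$ are comparable because $|w|\leq\frac12$. By \eqref{small}, this range of $t$ contributes at most $CA$.

Finally, $h$ is affine on $[T_0/2,T_0]$ and on $[T_1,2T_1]$. Computing $\int t\,|y'|^2$ on these two intervals, we get
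\[
\tfrac38\,h'(T_0/2)^2+\tfrac32\,h'(2T_1)^2\leq A\,.
\]
For $t<T_0-1$ or $t>T_1$, let $d$ be the distance from $t$ to the corresponding end of $I$. Then $h=|h'|\,d$, $w=\pm1/d$ and $d\,|w-\tilde w|\leq C/(1+d)$. These two ranges also contribute at most $CA$.

We have shown that $\beta\leq C$. Since $\beta$ is arbitrary, this is a contradiction, and (i) is proved.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{Ciff}]
Necessity is (i). Admissibility depends only on the values of $W$ near $0$ or near infinity, so sufficiency for radial $W$ follows from (ii), with (a1) and (b2). Now assume that $0\leq W-1\leq C/t$ and that $P(t):=M_1W(e^{-t})-1$ satisfies \eqref{N}. For some $\beta>0$, we have $W^{7/3}\leq1+\frac73(1+\beta/t)(W-1)$. Hence $M_{7/3}W\leq1+(1+\beta/t)\,P$. By Lemma~\ref{LN}, we can use (a2) with $(1+\beta/t)\,P$ in place of $P$.
\end{proof}

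\begin{proof}[Proof of Corollary~\ref{Clog}]
If \eqref{logs} fails for $M_1W$, then $M_1W\geq1+\frac18\sum_{j\leq k}\pi_j^2+c\,\pi_{k+1}^2$ near $0$ for some $c>\frac18$. This contradicts (i) and Lemma~\ref{Llog}. Without any assumption on $V$, \eqref{infty} holds with $1$ instead of $\frac12$. So $M_1W/r-1$ cannot be bounded from below by a positive constant on a half-line. The converse statement follows from (ii) and Lemma~\ref{Llog}.

Finally, assume that $W\geq1$ and $C(R)\geq0$. For $\varphi=\chi(r)\,r^{-1}e^{-r}\,\ee$ with a real $\chi\in C_0^\infty(0,+\infty)$, we bound $V$ from below by $1/r$ in the gradient term and find
\[
0\leq\frac{\E_0(\varphi)}{4\pi}\leq\int\frac r{1+r}\,|\chi'|^2\,e^{-2r}\,dr-\int\frac{M_1W-1}r\,\chi^2\,e^{-2r}\,dr\,.
\]
Along logarithmic cut-off functions $\chi\to1$, the first integral tends to $0$. Hence $W\equiv1$.
\end{proof}

\section*{Appendix A : Properties of the class $\N$}

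The arguments below belong to classical oscillation theory \cite[Chapter XI]{Ha}. We include them for completeness. Since $|h(t)|^2\leq t\int|h'|^2$ in \eqref{N}, every $P\geq0$ with $\int^{+\infty}tP\,dt<+\infty$ belongs to $\N$.

\begin{lemma}\label{LN}
If $P\in\N$ and $\beta>0$, then $\hat P:=(1+\beta/t)\,P+\beta\,t^{-4}\in\N$. Moreover, on some half-line, $w'+w^2+2\hat P=0$ has a locally absolutely continuous solution with $0\leq w\leq1/t$.
\end{lemma}

\begin{proof}
By \eqref{N}, $P$ is locally integrable for large $t$, and $y''+2Py=0$ has a positive solution on some half-line $[T,+\infty)$. This solution is concave, hence nondecreasing. So $y=O(t)$ and $2\int_T^{+\infty}Py\leq y'(T)$. The solution $\tilde y:=y\int_T^ty^{-2}$ is concave too, so $\tilde y\leq Ct$. For a real $h\in C_0^\infty(T,+\infty)$,
\[
E(h):=\int\big(|h'|^2-2Ph^2\big)\,dt=\int y^2\,|(h/y)'|^2\,dt\,,
\]
and the Cauchy--Schwarz inequality gives $h^2\leq y\,\tilde y\,E(h)\leq C\,t\,y\,E(h)$. The function $t\,y\,(\hat P-P)=\beta\,(Py+t^{-3}y)$ is integrable at infinity. Therefore $2\int(\hat P-P)\,h^2\leq E(h)$ if $h$ is supported far enough to the right, that is, $\hat P\in\N$.

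Now let $h$ be a positive solution of $h''+2\hat Ph=0$ on a half-line, so that $h'\geq0$. Replacing $h$ by $h\int_t^{+\infty}h^{-2}$ if necessary, we may assume that $\int^{+\infty}h^{-2}=+\infty$. Then $h/t$ cannot be nondecreasing. So the nonincreasing function $th'-h$ is eventually negative, and we take $w=h'/h$.
\end{proof}

\begin{lemma}\label{Llog}
As a function of $t=-\log r$, $\frac18\sum_{j\leq k}\pi_j^2+c\,\pi_{k+1}^2$ does not belong to $\N$ if $c>\frac18$. The function $W_\infty-1$ belongs to $\N$ and is $O(t^{-2})$.
\end{lemma}

\begin{proof}
Let $t_j:=1/X_j$, so that $t_1=a+t$ and $t_{j+1}=a+\log t_j$. The substitution $h(t_j)=\sqrt{t_j}\;\tilde h(t_{j+1})$ turns $h''+t_j^{-2}\big(\frac14+b(t_{j+1})\big)h=0$ into $\tilde h''+b\,\tilde h=0$. After $k$ steps we reach Euler's equation $h''+2c\,t_{k+1}^{-2}\,h=0$, which oscillates if $c>\frac18$. For $c=0$, we get the positive solution $\pi_k^{-1/2}$ on the whole half-line $t>0$. So \eqref{N} holds with a $T$ independent of $k$, and we let $k\to+\infty$. Finally, $\pi_j\leq a^{1-j}/(a+t)$.
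\end{proof}

\section*{Appendix B : Can the assumptions of Theorem \ref{TB} be relaxed?}

\noindent 1) {\sl Some size restriction is needed in {\rm(a2)}.} Let $B_j$ be a ball of radius $\rho_j=4^{-j}e^{-j}$ centred at distance $e^{-j}$ from the origin, $j\geq1$. Set $V=4/\rho_j$ in $B_j$, and $W=1$ elsewhere. If $f_j$ is the normalized first Dirichlet eigenfunction of $B_j$, then $\E_0(f_j\ee)\leq(\pi^2/4-4)/\rho_j+1<0$. So $W$ is not admissible at $0$. However, $P(t):=M_{7/3}W(e^{-t})-1$ is $O(4^{j/7})$ on an interval of length $O(4^{-j})$ around $t=j$, and vanishes elsewhere. Hence $\int tP\,dt<+\infty$ and $P\in\N$.

\medskip\noindent 2) {\sl At the origin, $M_1$ cannot be replaced in {\rm(i)} by $M_p$ with $p>1$.} Given $j\geq1$, choose $n\geq1$ such that $n^{p-1}2^{-j-1}\geq j^p$. There are sets $E_i\subset S^2$ of measure $2^{-j-1}/n$ such that $n\mathbf 1_{E_i}$ converges weakly-$*$ in $L^\infty$ to the constant $2^{-j-1}$. Since $(1+\Lambda)^{-1/2}$ is compact, for $i$ large the function $z_j:=n\mathbf 1_{E_i}$ satisfies
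\[
\|z_j\|_p\geq j\,,\qquad\int_{S^2}z_j\,|\xi|^2\,d\omega\leq2^{-j}\,\langle\xi,(1+\Lambda)\,\xi\rangle\quad\forall\,\xi\,.
\]
Let $W=1+z_j(\omega)$ for $2^{-j}<r\leq2^{1-j}$. Then $M_pW\to+\infty$ as $r\to0$. For $\xi\in\Hh_+$, we have $\int_{S^2}W|\xi|^2\,d\omega\leq(1+r)\,\|\xi\|^2+r\,\D(\xi)$. For small $r$ this is bounded by \eqref{rhs} with $P=0$. By the argument of Section~\ref{Ssuff}, $W$ is admissible at $0$.

\end{document}
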